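\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\hybrid}{\ensuremath{\mathsf{Hybrid}}\xspace}
\newcommand{\hybridzero}{\ensuremath{\mathsf{Hybrid}_0}\xspace}
\newcommand{\tO}{\tilde{O}}
\newcommand{\hop}{\operatorname{hop}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Vsk}{V_{\mathrm{sk}}}

\title{Universally Optimal Constant-Stretch Weighted APSP\\ in the HYBRID Distributed Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed algorithm is \emph{universally optimal} if, on every network, it comes within a polylogarithmic factor of the fastest algorithm built for that network. Chang, Hecht, and Leitersdorf brought this notion to the \hybrid model, which has unlimited local and limited global communication. They showed that a parameter $T_n$ governs the broadcast of $n$ messages, and they approximated weighted all-pairs shortest paths (APSP) in an optimal $\tO(T_n)$ rounds with stretch $O(\log n/\log\log n)$. No universally optimal algorithm for weighted APSP was known for any constant stretch.

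We give such an algorithm for every constant stretch strictly between $2$ and $3$. We define a graph parameter $\Phi(G)$, the \emph{distance quality}, and show that every constant stretch below $3$ requires $\tilde\Omega(\Phi(G))$ rounds on every graph $G$, even for randomized algorithms that know $G$. We then give a deterministic algorithm that achieves stretch $2+\epsilon$ in $\tO(\Phi(G))$ rounds without knowing $G$.

A new parameter is unavoidable. For every constant stretch there are graphs that require $\tilde\Omega(T_n^2)$ rounds, and $\Theta(\log n/\log\log n)$ is the best stretch achievable in $\tO(T_n)$ rounds.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
We determine, for every graph and up to polylogarithmic factors, the number of rounds needed in the \hybrid model to approximate weighted all-pairs shortest paths (APSP) within any constant factor strictly between $2$ and $3$. One deterministic algorithm attains the bound on all graphs.

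\paragraph{Hybrid Networks.} In the \hybrid model \cite{AHKSS20}, neighbors in a graph $G$ exchange messages of any size, and every node can also exchange a few short messages per round with arbitrary nodes. The first mode is limited by distance and the second by bandwidth. Much of the work on the model concerns distances in $G$. In the worst case, APSP takes $\tilde\Theta(\sqrt n)$ rounds,\footnote{The notations $\tO$, $\tilde\Omega$ and $\tilde\Theta$ suppress factors polylogarithmic in $n$.} whether the answers are exact or approximate \cite{AHKSS20,KS20}.

\paragraph{Universal Optimality.} A worst-case bound says little about a particular network. Garay, Kutten, and Peleg \cite{GKP98} asked for the graph parameters that determine the complexity of distributed problems, together with algorithms that match them on every graph. Haeupler, Wajc, and Zuzic \cite{HWZ21} made the question precise. Chang, Hecht, and Leitersdorf \cite{CHL23} answered it for broadcast in \hybrid. For $n$ messages, their \emph{broadcast quality} is
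\[
T_n=\min\{t : |B_t(v)|\ge n/t \text{ for every node } v\},
\]
where $B_t(v)$ is the set of nodes within $t$ hops of $v$. Later work calls it \emph{neighborhood quality} \cite{Sch23,CHLS24}.

\paragraph{Weighted APSP.} The main application in \cite{CHL23,CHLS24} is APSP. On unweighted graphs, stretch $1+\epsilon$ is achievable in $\tO(T_n)$ rounds. On weighted graphs, the same round complexity gives only stretch $O(\log n/\log\log n)$. The known constant-stretch algorithms pay a power of $n$; for instance, stretch $3$ takes $\tO(n^{1/4}T_n^{1/2})$ rounds. This leaves two questions. Is $T_n$ the right parameter for weighted APSP with constant stretch? Does that problem have a universally optimal algorithm at all? We answer no to the first question and yes to the second.

\paragraph{Roadmap.} The rest of this section states the results and outlines the proofs. Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} proves the matching lower and upper bounds. Section~\ref{sec:families} evaluates the new parameter on examples and separates it from $T_n$. The appendices contain the deferred proofs.

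\subsection{Our Contributions}

\subsubsection{Universally Optimal Weighted APSP}

Broadcast quality counts the $n$ distances that a single node has to learn. Nearby nodes share their global bandwidth, however, and they may need different information. The following quantity measures how many independent bits about a set $Y$ the nodes of a set $X$ can be made to need.

\begin{definition}[Contacts]\label{def:mu}
Let $X,Y\subseteq V$ be disjoint and nonempty. An \emph{$X$-rooted family} is a family of disjoint connected vertex sets, each of which meets $X$. A \emph{contact} is a pair $(C,v)$ in which $C$ is a member of the family and $v\in Y$ is a neighbor of $C$ that lies in no member. Let $\mu(X,Y)$ be the largest number of contacts of an $X$-rooted family.
\end{definition}

\begin{definition}[Distance Quality]\label{def:phi}
The \emph{distance quality} $\Phi=\Phi(G)$ is the least integer $t\ge T_n$ such that
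\begin{equation}\label{eq:phi}
\mu(X,Y)\le t\cdot\min\{|B_t(X)|,|B_t(Y)|\}\qquad\text{whenever }\hop(X,Y)>t .
\end{equation}
\end{definition}

The parameter depends only on the unweighted topology. Up to logarithmic factors, the right side of \eqref{eq:phi} bounds the information that can leave the surroundings of $Y$ and enter those of $X$ in $t$ rounds.

\paragraph{Lower Bound.} Each contact can encode a bit that changes a distance by a factor of almost $3$. This gives the following.

\begin{theorem}\label{thm:lower}
Let $1\le\alpha<3$ be a constant. On every graph $G$, every \hybrid algorithm for $\alpha$-approximate weighted APSP needs $\Omega(\Phi(G)/\log^2 n)$ rounds. This holds even if the algorithm is designed for $G$ and succeeds only with probability $2/3$.
\end{theorem}

\paragraph{Upper Bound.} Our main result is that there is no other obstruction.

\begin{theorem}\label{thm:upper}
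For every constant $\epsilon>0$, there is a deterministic algorithm that solves $(2+\epsilon)$-approximate weighted APSP on every graph $G$ in $\tO(\Phi(G))$ rounds. It knows neither $G$ nor $\Phi(G)$, and it also works in the weaker model \hybridzero.
\end{theorem}

The algorithm groups the nodes into $\tO(\Phi)$ clusters, each of which pools the bandwidth of its surroundings. It also divides the relevant edges into highly vertex-connected \emph{pieces}. There are then three tasks.

The first is to decide how much a cluster can afford to learn. Suppose that a piece $W$ is $k$-connected and is joined to the cluster by $\lambda$ disjoint paths. We show that the cluster can afford $\min\{k,\lambda\}\cdot|W|$ words about $W$, for all pieces at once. Otherwise we construct a rooted family that violates \eqref{eq:phi}. So either the cluster can download $W$, or $W$ lies behind a small separator.

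The second task is to compute the distances from each such separator to its piece. The separators vary from cluster to cluster, and shortest paths may cross many other pieces. We handle separators of size up to about $\Phi$ on a skeleton. For larger ones, we build a recursive decomposition of logarithmic depth in which every distance is known, almost exactly, to some cluster.

The third task is to deliver these distances. The cluster that knows them may lack the bandwidth to send a separate table to every other cluster. It therefore publishes one data structure for all of them, and sends each a short hint that says which part to read. This is the only step that loses the factor $2$.

\paragraph{Corollaries.} The two theorems together give the following.

\begin{corollary}\label{cor:main}
For every constant $\alpha\in(2,3)$, the round complexity of $\alpha$-approximate weighted APSP on every graph $G$ is $\tilde\Theta(\Phi(G))$. The problem has a deterministic universally optimal algorithm in both \hybrid and \hybridzero.
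\end{corollary}

In this range, randomness and knowledge of the topology save at most a polylogarithmic factor. Theorem~\ref{thm:lower} also covers exact APSP, but we do not match it for stretch at most $2$. Universal optimality remains open there and for constant stretch at least $3$.

\subsubsection{Analysis of \texorpdfstring{$\Phi$}{Phi}}

Every graph of hop diameter $D$ has $T_n\le\Phi\le\min\{D,\lceil\sqrt n\rceil\}$ (Lemma~\ref{lem:basic}). Section~\ref{sec:families} gives graphs with $T_n=\Theta(n^{1/4})$ and $D=\Theta(\sqrt n)$ on which $\Phi$ takes any order of magnitude between these two values. They also show that the threshold $3$ in Theorem~\ref{thm:lower} is sharp. Moreover, $T_n$ is not the answer for any larger constant stretch either.

\begin{theorem}\label{thm:separation}
For every $\alpha\ge1$ there are infinitely many graphs with $T_n=n^{\Omega(1/\alpha)}$ on which $\alpha$-approximate weighted APSP needs $\Omega(T_n^2/\log^2n)$ rounds. No algorithm with stretch $o(\log n/\log\log n)$ runs in $\tO(T_n)$ rounds on all graphs.
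\end{theorem}

Thus the stretch that \cite{CHL23} achieves in $\tO(T_n)$ rounds is optimal up to a constant factor.

\subsection{Further Related Work}

\paragraph{\hybrid.} The closest results are those of \cite{CHL23}, of Schneider \cite{Sch23}, and of their combination and extension \cite{CHLS24}. Besides the APSP bounds above, these works give universally optimal algorithms for shortest paths to restricted sets of targets. Worst-case bounds for other distance problems appear in \cite{KS20,CLP21,AG21}. Kuhn and Schneider \cite{KS22} use graphs of high girth in lower bounds for routing schemes, and Theorem~\ref{thm:separation} uses the same device.

\paragraph{Techniques.} Lemma~\ref{lem:packing} combines the Steiner tree packing of Cheriyan and Salavatipour \cite{CS07} with the connector method of Censor-Hillel, Ghaffari, and Kuhn \cite{CGK14}; see also \cite{CGGHK17}. Lemma~\ref{lem:coordinator} is a deterministic multi-source version of the streaming algorithm of Assadi, Hoppenworth, and Sundaresan \cite{AHS25}, whose reweighting is of the kind introduced by Clarkson \cite{Cla95}. Skeletons are due to Ullman and Yannakakis \cite{UY91}, and running many computations on one skeleton appears in \cite{CHLS24}. The balls, pivots and light edges of Lemma~\ref{lem:serve} are familiar from centralized distance approximation \cite{ACIM99,CZ01,PR14}. Our uncrossing arguments are in the style of Gomory and Hu \cite{GH61}.

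\section{Preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ is simple, undirected and connected, and has $n$ nodes. The weights $\omega$ are positive integers at most $n^c$, for a constant $c\ge2$. We write $d_F$ for weighted distance in a graph $F$, and $d=d_G$. Hop distances $\hop(\cdot,\cdot)$, balls $B_t(X)=\{v:\hop(v,X)\le t\}$ and weak diameters always refer to $G$. The part of a path $\pi$ between $u$ and $v$ is $\pi[u,v]$. A \emph{word} has $O(\log n)$ bits. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected when fewer than $k$ vertices are deleted. In set expressions, a subgraph stands for its vertex set.

\paragraph{Model Definitions.}
\begin{definition}[\hybrid and \hybridzero \cite{AHKSS20,CHL23}]
Rounds are synchronous and local computation is unrestricted. In a round, a node may send any message to each neighbor. It may also send and receive up to $\log n$ one-word \emph{global} messages, to and from arbitrary nodes. Initially a node knows its identifier, those of its neighbors, and the weights of its edges. In \hybrid the identifiers are $1,\dots,n$. In \hybridzero they are arbitrary distinct words, and a node can address only identifiers that it knows.
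\end{definition}

\paragraph{Problem Definition.} In \emph{$\alpha$-approximate APSP}, every node $u$ outputs, for every node $v$, the identifier of $v$ and a number between $d(u,v)$ and $\alpha\, d(u,v)$.

\paragraph{Universal Optimality.} As in \cite{CHL23,Sch23}, the topology is fixed, and the input consists of the weights and the identifiers. An algorithm \emph{designed for $G$} has to work only on $G$. Its nodes know $G$ and their own positions in it, and may address global messages by position. An algorithm is \emph{universally optimal} if, on every $G$, its worst-case round complexity is at most $\tO(1)$ times that of any algorithm designed for $G$.

\paragraph{Communication Primitives.} We use two known algorithms.

\begin{theorem}[\cite{CHL23}]\label{thm:broadcast}
In $\tO(T_n)$ rounds of \hybridzero, all nodes can deterministically learn $T_n$ and the set of all identifiers.
\end{theorem}

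\begin{theorem}[{\cite[Theorem 1.2]{RG20}, applied to the power graph $G^{2\rho}$}]\label{thm:decomp}
For any \emph{radius} $\rho\ge1$, one can deterministically partition $V$, in $\tO(\rho)$ rounds of local communication, into parts of weak diameter $O(\rho\log n)$. The parts receive $O(\log n)$ colors, and distinct parts of one color are more than $2\rho$ hops apart.
\end{theorem}

\paragraph{Separations.} A \emph{separation} of a graph on $V$ is a pair $(A,Z)$ with $A\cup Z=V$ and no edge between $A\setminus Z$ and $Z\setminus A$. Its \emph{separator} is $A\cap Z$, its \emph{order} is $|A\cap Z|$, and its \emph{interior} is $V\setminus A$. It \emph{separates $P$ from $W$} if $P\subseteq A$ and $W\subseteq Z$. By Menger's theorem, the minimum order $\lambda(P,W)$ of such a separation is the maximum number of vertex-disjoint $P$--$W$ paths. A $k$-connected subgraph with fewer than $k$ vertices in the separator \emph{lies on one side}: it is contained in $A$ or in $Z$.

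The \emph{corners} of two separations $(A,Z)$ and $(A',Z')$ are the separations
\[
(A\cap A',Z\cup Z')\qquad\text{and}\qquad(A\cup A',Z\cap Z').
\]
Their orders sum to $|A\cap Z|+|A'\cap Z'|$. Write $(A,Z)\preceq(A',Z')$ if $A\subseteq A'$ and $Z'\subseteq Z$. Corners of minimum separations of $P$ from $W$ are again minimum. Hence there is a greatest minimum separation under $\preceq$, which we call \emph{extreme}.

\section{Universally Optimal Weighted APSP}\label{sec:main}

We state the properties of $\Phi$ that we need, prove the lower bound, and then give the algorithm.

\subsection{Basic Properties of \texorpdfstring{$\Phi$}{Phi}}

Both lemmas are proved in Appendix~\ref{app:phi}.

\begin{lemma}\label{lem:basic}
Condition \eqref{eq:phi} holds for every integer $t\ge\Phi$, and $\Phi\le\min\{D,\lceil\sqrt n\rceil\}$.
\end{lemma}

The second lemma turns vertex connectivity into contacts. The path systems of different members may intersect each other, and other members, arbitrarily.

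\begin{lemma}[Packing]\label{lem:packing}
Let $\mathcal W$ be a nonempty family of vertex-disjoint $k$-connected subgraphs of $G$, with union $Y$, and let $X\subseteq V\setminus Y$. If each member of $\mathcal W$ is joined to $X$ by $k$ vertex-disjoint paths of $G$, then
\[
k\,|Y|=\tO\bigl(\mu(X,Y)+|Y|\bigr).
\]
\end{lemma}

\subsection{Lower Bound}

\begin{lemma}\label{lem:counting}
Consider $K\ge2$ inputs on $G$ such that no joint output of the nodes in $X$ is correct for two of them. Suppose that an algorithm solves each of them with probability at least $2/3$ in $\tau<t$ rounds.
\begin{enumerate}
\item[(i)] If the inputs agree at all nodes of $B_{t-1}(X)$, then $\log K=O(\tau|B_t(X)|\log^2n)$.
\item[(ii)] If they agree at all nodes outside $B_1(Y)$, and $\hop(X,Y)>t$, then $\log K=O(\tau|B_t(Y)|\log^2n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the random bits so that at least $2K/3$ of the inputs are solved. In (i), by induction on $j$, the global messages received in $B_\tau(X)$ determine the states of the nodes of $B_{\tau-j}(X)$ after round $j$. In (ii), by induction on $j$, the global messages sent from $B_\tau(Y)$ determine the states of all nodes outside $B_{j+1}(Y)$ after round $j$. In both cases these messages determine the output of $X$, so they take at least $2K/3$ values. They are described by $O(\log^2n)$ bits per node and round.
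\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound is trivial for bounded $\Phi$, so let $t=\Phi-1\ge4$. Suppose that the algorithm takes $\tau<t$ rounds. By the minimality of $\Phi$, one of two cases holds.

\paragraph{Case 1: some node $v$ has $|B_t(v)|<n/t$.}
Let $V_1$ be the first $\lfloor n/2\rfloor$ nodes of a breadth-first search from $v$. This set is connected and contains $B_t(v)$. Give weight $1$ to the edges inside $V_1$ and weight $3n$ to all others. The estimates of $v$ are below $3n$ exactly on $V_1$, so its output reveals the set of identifiers of $V_1$. After fixing the identifiers in $B_t(v)$, there remain $2^{\Omega(n)}$ choices for this set. Lemma~\ref{lem:counting}(i) gives $n=O(\tau(n/t)\log^2n)$.

\paragraph{Case 2: some pair $X,Y$ violates \eqref{eq:phi}.}
Take an $X$-rooted family with $\mu(X,Y)$ contacts, and choose one edge between $C$ and $v$ for each contact $(C,v)$. Let $L=O(n)$ be an integer with $\alpha(L+n)<3L$. Edges inside a member get weight $1$. Each chosen edge gets weight $L$ or $3L$, which yields $2^{\mu(X,Y)}$ inputs. All other edges get weight $3L$.

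Consider a contact $(C,v)$ and a node $u\in C\cap X$. If the chosen edge has weight $L$, then $d(u,v)\le L+n$. Otherwise $d(u,v)\ge3L$. Indeed, a path without edges of weight $3L$ alternates between members and vertices outside all members, so it uses an odd number of chosen edges, and this number is not $1$. The output of $X$ therefore determines the input. The two parts of Lemma~\ref{lem:counting} give
\[
t\cdot\min\{|B_t(X)|,|B_t(Y)|\}<\mu(X,Y)=O\bigl(\tau\log^2n\cdot\min\{|B_t(X)|,|B_t(Y)|\}\bigr).
\]

In both cases $\tau=\Omega(t/\log^2n)$.
\end{proof}

\subsection{Upper Bound}

Assume $\epsilon\le1$ and put $\eta=\epsilon/6$. The nodes first run Theorem~\ref{thm:broadcast}. We describe an $\tO(t)$-round algorithm that is given an integer $t$ with $\Phi\le t\le2\Phi$. The value of $t$ is found by doubling at the end of the proof.

\subsubsection{Clusters and Pieces}

We apply Theorem~\ref{thm:decomp} twice. The parts for radius $t+2$ are called \emph{blocks}. Let $\Delta=O(t\log n)$ bound their weak diameter. The parts for radius $\rho=2\Delta+3t+5$ are called \emph{clusters}. A cluster $R$ has a \emph{root}, a set of \emph{helpers}, and a \emph{capacity}:
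\[
P_R=B_{\Delta+t+2}(R),\qquad N_R=B_\rho(R),\qquad c(R)=t\,|N_R| .
\]
Each node helps $O(\log n)$ clusters. Since $t\ge T_n$, we have $c(R)\ge n$, and so there are $\tO(t)$ clusters. Also $|N_R|=\Omega(t)$, because $G$ is connected. Each cluster acts through a leader, which learns $G[N_R]$ in $\tO(t)$ rounds.

All further global communication uses one primitive, proved in Appendix~\ref{app:alg}.

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that each cluster $R$ writes $\tO(c(R))$ key--value pairs and reads $\tO(c(R))$ keys, where keys and values have $O(1)$ words. In $\tO(t)$ rounds, every read can be answered with the least value written under its key, or with the fact that there is none.
\end{lemma}

With exchanges, clusters can send messages to each other. A cluster can also \emph{publish} a list: it pays for the list once, and each reader pays for the entries that it reads. Any $\tO(n)$ words can be \emph{announced} to all clusters. We use $\tO(1)$ exchanges in total, so it suffices to check that every cluster $R$ has load $\tO(c(R))$ in each step.

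\paragraph{Sparsification.} For a block $Q$, let $O_Q=\{u:\hop(u,Q)=t+2\}$. Each $v\in Q$ takes a shortest-path tree rooted at $v$ in its component of $G[B_{t+2}(Q)]$. It \emph{keeps} the edge to each of its children whose subtree meets $O_Q$. Let $G'$ be the graph on $V$ formed by all kept edges. In the rest of this section, separations and $\lambda$ refer to $G'$.

\begin{lemma}\label{lem:sparse}
For every cluster $R$, the graph $G'\cup G[P_R]$ preserves all distances from the nodes of $R$.
\end{lemma}
\begin{proof}
Let $r\in R$, and let $v\ne r$ lie in the block $Q$. As weights are positive, it suffices to show that this graph contains the first edge of some shortest $v$--$r$ path. If $\hop(r,Q)\le t+1$, then $v$ and all its neighbors lie in $P_R$. Otherwise, take a shortest $v$--$r$ path and its first vertex $u$ in $O_Q$. The part up to $u$ lies in $B_{t+2}(Q)$. We may replace it by the tree path from $v$ to $u$, which starts with a kept edge.
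\end{proof}

The next lemma is also proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:pieces}
The edges of a simple graph on at most $n$ vertices can be partitioned into $O(\log^2n)$ layers. Each layer is a vertex-disjoint union of $k$-connected graphs, where $k$ is a power of two that depends on the layer. Every $x$-vertex subgraph of the layer has $O(kx\log n)$ edges.
\end{lemma}

Assign each edge of $G'$ to one block in which it was kept, and apply the lemma to the edges of each block. The resulting graphs are the \emph{pieces}. Every edge of $G'$ lies in exactly one piece. We write $k_W$ for the value $k$ of the layer of a piece $W$.

A piece of the block $Q$ lies in $B_1(Q)$. Grouping pieces by block color and layer index therefore gives $\tO(1)$ \emph{classes}, each consisting of vertex-disjoint pieces. In particular, $\sum_W|W|=\tO(n)$. The \emph{home} of the pieces of $Q$ is the cluster $R$ that contains the node of $Q$ with least identifier. Since $B_{t+2}(Q)\subseteq P_R$, the home can compute these pieces by itself. We announce the vertex set, the value $k_W$ and the home of every piece, together with all sets $P_R$ and $N_R$.

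Define
\[
\kappa_R(W)=\min\{k_W,\lambda(P_R,W)\}.
\]
The home $R$ of $W$ has $\kappa_R(W)=k_W$, since $W\subseteq P_R$. The following lemma is the only place where we use \eqref{eq:phi}.

\begin{lemma}[Budget]\label{lem:budget}
Every cluster $R$ satisfies $\sum_W\kappa_R(W)\,|W|=\tO(c(R))$.
\end{lemma}
\begin{proof}
First consider the pieces with $\hop(W,P_R)>t$ and $\kappa_R(W)\ge1$. Split them into $\tO(1)$ groups by class and by the power of two $k$ with $k\le\kappa_R(W)<2k$. For a group with union $Y$, Lemma~\ref{lem:packing} and \eqref{eq:phi} give
\[
k|Y|=\tO(\mu(P_R,Y)+n)=\tO(t|B_t(P_R)|+n)=\tO(c(R)).
\]

For the other pieces, consider one layer of a block $Q$, with parameter $k$ and union $Y\subseteq B_1(Q)$. A piece $W$ of this layer has at least $k|W|/2$ edges, so some $v\in W\cap Q$ keeps at least $k/2$ of them. The subtrees below these edges are disjoint and meet $O_Q$. Hence $W$ is joined to $O_Q$ by $\lceil k/2\rceil$ disjoint paths of $G$. As $\hop(O_Q,Y)>t$, we obtain
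\[
k|Y|=\tO(\mu(O_Q,Y)+|Y|)=\tO(t|B_t(Y)|)=\tO(t|B_{t+1}(Q)|).
\]
If $Q$ has a piece within $t$ hops of $P_R$, then $B_{t+1}(Q)\subseteq N_R$ by the choice of $\rho$. Each node lies in $O(\log n)$ of the sets $B_{t+1}(Q)$. Summing over these blocks and their layers gives $\tO(t|N_R|)$.
\end{proof}

\subsubsection{Learning the Separators}

A piece $W$ is \emph{cut off} from a set $P$ if $\lambda(P,W)<k_W$. It is cut off from a cluster $R$ if it is cut off from $P_R$, and otherwise it is \emph{open} to $R$. If $W$ is cut off from $R$, let $S_R(W)$ and $I_R(W)$ be the separator and the interior of the extreme separation of $P_R$ from $W$. Thus $|S_R(W)|=\kappa_R(W)<k_W<|W|$.

\begin{lemma}\label{lem:uncross}
Let $P\subseteq V$.
\begin{enumerate}
\item[(a)] A piece that is cut off from $P$ lies on one side of every minimum separation of $P$ from any set.
\item[(b)] If two pieces are cut off from $P$, then their extreme separations are comparable under $\preceq$, or have disjoint interiors with no edge of $G'$ between them.
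\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(A,Z)$ be a minimum separation of $P$ from a set $X$. Let $W'$ be cut off from $P$, with extreme separation $(A',Z')$. The corner $(A\cap A',Z\cup Z')$ separates $P$ from $X$, so its order is at least $|A\cap Z|$. The other corner thus has order at most $|A'\cap Z'|<k_{W'}$. Its separator contains $A\cap Z\cap W'$, so $W'$ lies on one side of $(A,Z)$.

(b) Let the pieces be $W,W'$, with extreme separations $(A,Z),(A',Z')$. Suppose that $W'\subseteq Z$. Then the two corners separate $P$ from $W$ and from $W'$, respectively, so both are minimum. By extremality, $(A\cup A',Z\cap Z')\preceq(A',Z')$, which means $(A,Z)\preceq(A',Z')$. The case $W\subseteq Z'$ is symmetric.

By (a), the remaining case is $W'\subseteq A$ and $W\subseteq A'$. Then $(A\cup Z',Z\cap A')$ separates $P$ from $W$, and $(A'\cup Z,Z'\cap A)$ separates $P$ from $W'$. Up to exchanging sides, these are the corners of $(A,Z)$ and $(Z',A')$, so again both are minimum. Extremality gives $Z\subseteq A'$. Since $Z$ contains $V\setminus A$ and all its neighbors, the claim follows.
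\end{proof}

\begin{lemma}\label{lem:learn}
With $\tO(1)$ exchanges, every cluster $R$ learns the edges of all pieces open to it, and the extreme separation of $P_R$ from every other piece.
\end{lemma}
\begin{proof}
The homes publish the edges of their pieces. A cluster $R$ maintains a supergraph $M$ of $G'$, in which each piece that it has not read is replaced by a clique. For $k=1,2,4,\dots$, it reads the pieces $W$ with $k_W=k$ that are joined to $P_R$ by $k$ disjoint paths in $M$.

We show by induction on $k$ that exactly the open pieces are read. An open piece is read because $M\supseteq G'$. Let $W$ be cut off, with $k_W=k$, and take a minimum separation of $P_R$ from $W$ in $G'$. Every unread piece is either $k$-connected or cut off from $R$. In both cases it lies on one side, in the second case by Lemma~\ref{lem:uncross}(a). So this is also a separation of $M$. Conversely, every separation of $M$ is one of $G'$. Hence $M$ and $G'$ have the same minimum separations of $P_R$ from $W$. Thus $R$ does not read $W$, and it finds the extreme separation in $M$.

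A piece has $\tO(k_W|W|)$ edges, so Lemma~\ref{lem:budget} bounds all loads.
\end{proof}

We also need a cluster whose separators split a given set evenly.

\begin{lemma}\label{lem:center}
For every $U\subseteq V$ there is a cluster $H$ such that $|I_H(W)\cap U|\le|U|/2$ for every piece $W$ cut off from $H$.
\end{lemma}
\begin{proof}
We may assume that pieces exist. Call a set \emph{large} if it contains more than half of $U$. Write $W\to W'$ if the piece $W'$ is cut off from the piece $W$, and the extreme separation of $W$ from $W'$ has a large interior.

Suppose that there is a cycle $W_0\to W_1\to\dots\to W_\ell=W_0$. Let $(A_i,Z_i)$ be the extreme separation of $W_{i-1}$ from $W_i$, of order $\lambda_i$. Number the cycle so that $\lambda_1$ is smallest. As $k_{W_i}>\lambda_i\ge\lambda_1$, every $W_i$ lies on one side of $(A_1,Z_1)$. Since $W_1\subseteq Z_1$ and $W_\ell\subseteq A_1$, some $j$ has $W_{j-1}\subseteq Z_1$ and $W_j\subseteq A_1$. Then $(Z_1,A_1)$ is a minimum separation of $W_{j-1}$ from $W_j$, so $Z_1\subseteq A_j$. The large sets $V\setminus A_1$ and $V\setminus A_j$ are therefore disjoint, which is impossible.

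Hence some piece $W^*$ has no outgoing arrow. Let $H$ be its home, so that $W^*\subseteq P_H$. A piece $W$ that is cut off from $P_H$ is also cut off from $W^*$. Let $(A,Z)$ and $(A^*,Z^*)$ be the two extreme separations. The corner $(A\cap A^*,Z\cup Z^*)$ separates $W^*$ from $W$, so the other corner has order at most $|A\cap Z|$. That corner separates $P_H$ from $W$, and extremality gives $A^*\subseteq A$. Thus $I_H(W)\subseteq V\setminus A^*$, which is not large.
\end{proof}

\subsubsection{Computing Distances Behind the Separators}

The next protocol extracts a subgraph that almost preserves distances. The cost for each party depends only on its own separator.

\begin{lemma}\label{lem:coordinator}
Let $K$ be a multigraph with at most $n$ vertices, $\poly(n)$ edges, and positive integer lengths $\ell(e)\le\poly(n)$. Its edges are partitioned into a set $E_0$, known to a coordinator, and sets $E_1,E_2,\dots$, where party $j$ knows $E_j$. For $j\ge1$, the coordinator knows vertex sets $V_j$ and $S_j$, and all edges of $E_j$ have both ends in $V_j$. Call a vertex $u$ \emph{external} if, for each $j\ge1$, every path of $K$ from $u$ to $V_j$ meets $S_j$.

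There is a deterministic protocol with $\tO(1)$ steps in which party $j$ exchanges $\tO(|S_j||V_j|)$ words with the coordinator. The coordinator learns a subgraph $\Gamma\subseteq K$ with $\tO(|S_j||V_j|)$ edges from each $E_j$, $j\ge1$, such that $d_\Gamma(u,v)\le(1+\eta)d_K(u,v)$ for all external $u$ and all $v$.
\end{lemma}
\begin{proof}
Ignore the parties with $S_j$ or $V_j$ empty, since no external vertex reaches an edge of theirs. The coordinator sends $S_j$ and $V_j$ to every other party. The party returns an $O(\log n)$-spanner of $E_j$ with $O(|V_j|)$ edges \cite{ADDJS93}. At all times, $\Gamma$ consists of $E_0$ and the edges received so far. Let $\gamma=\eta/(c_0\log n)$ for a large constant $c_0$. Every edge has an \emph{importance}, initially $1$.

A \emph{table} for party $j$ is an $S_j\times V_j$ matrix $M$ whose entries are possible path lengths or $\infty$. There are $n^{O(|S_j||V_j|)}$ tables. An edge $ab\in E_j$ \emph{violates} $M$ if, in one of its two orientations, $M(s,b)>M(s,a)+\ell(ab)$ for some $s\in S_j$.

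In each iteration, party $j$ sends $O(|S_j||V_j|\gamma^{-1}\log n)$ edges with the following property: if the edges violating a table hold more than a $\gamma$ fraction of the importance of $E_j$, then one of them is sent. Such a set exists, by sampling in proportion to importance and a union bound over all tables. The party finds one by exhaustive search. The coordinator updates $\Gamma$ and returns the table of $d_\Gamma$ on $S_j\times V_j$. The party doubles the importance of every edge that violates it. No edge of $\Gamma$ violates this table, so the importance of $E_j$ grows by a factor of at most $1+\gamma$.

We run $J=\lceil\gamma^{-1}\log(2|E(K)|)\rceil$ iterations. An edge that is doubled $y$ times satisfies $2^y\le|E(K)|(1+\gamma)^J$, so $y\le3\gamma J$.

Let $u$ be external. For $a\in V_j$ we have $d_\Gamma(u,a)=\min_{s\in S_j}(d_\Gamma(u,s)+d_\Gamma(s,a))$. Hence $d_\Gamma(u,b)\le d_\Gamma(u,a)+\ell(ab)$ in every iteration in which $ab$ is not doubled. In the other iterations, the spanner gives $d_\Gamma(u,b)\le d_\Gamma(u,a)+O(\log n)\ell(ab)$. Sum along a shortest $u$--$v$ path of $K$ and average over the iterations. The average of $d_\Gamma(u,v)$ is at most $(1+O(\gamma\log n))d_K(u,v)\le(1+\eta)d_K(u,v)$. Its final value is no larger, since $\Gamma$ only grows.
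\end{proof}

We apply this protocol twice. The first application makes each distance of $G'$ known, almost exactly, to some cluster.

\begin{lemma}\label{lem:cells}
With $\tO(1)$ exchanges, one can compute and announce a family of \emph{cells} $U\subseteq V$, arranged in $O(\log n)$ generations of disjoint sets, and a \emph{host} cluster for each cell. The host $H$ of $U$ knows a subgraph $\Gamma_U\subseteq G'[U]$, and the following hold.
\begin{enumerate}
\item[(i)] $\Gamma_U$ has $\tO(\kappa_H(W)|W\cap U|)$ edges from each piece $W$.
\item[(ii)] Any $u,v$ connected in $G'$ lie in a cell $U$ with $d_{\Gamma_U}(u,v)\le(1+\eta)d_{G'}(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first generation is $\{V\}$. In each generation, every cluster writes its name under each cell for which it satisfies Lemma~\ref{lem:center}. The least name becomes the host. The host $H$ of $U$ announces the \emph{children} of $U$: the nonempty sets $U\cap I$, where $I$ is inclusion-maximal among the interiors $I_H(W)$. By Lemma~\ref{lem:uncross}(b), the children are disjoint, with no edge of $G'$ between them. Each has size at most $|U|/2$, so there are $O(\log n)$ generations.

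The host $H$ runs Lemma~\ref{lem:coordinator} on $K=G'[U]$. The set $E_0$ consists of the edges from pieces open to $H$. Each piece $W$ cut off from $H$ is a party, played by its home, with $V_j=W\cap U$ and $S_j=S_H(W)\cap U$. This gives (i) for pieces that are cut off, and Lemma~\ref{lem:pieces} gives it for open pieces. The cells of one generation are disjoint. So a piece $W$ costs a host $H$ at most $\tO(\kappa_H(W)|W|)$ words, and it costs its home $\tO(k_W|W|)$ words. Lemma~\ref{lem:budget} bounds both totals.

For (ii), take a shortest $u$--$v$ path of $G'$ and the smallest cell $U$ that contains it. The path lies in no child of $U$, so it has a vertex $x$ outside all children. This vertex is external, and $d_{\Gamma_U}(u,v)\le d_{\Gamma_U}(x,u)+d_{\Gamma_U}(x,v)\le(1+\eta)d_{G'}(u,v)$.
\end{proof}

Let $W$ be cut off from $R$. We call the pair $(R,W)$ \emph{narrow} if $1\le\kappa_R(W)\le t$, and \emph{wide} if $\kappa_R(W)>t$. Wide pairs will be served by hosts. Narrow pairs will be served by homes, which need the second application of the protocol.

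A \emph{profile} of a vertex $s\in V$ on a subgraph $F\subseteq G$ is a function $f$ on the vertices of $F$, whose values are one-word integers or $\infty$, such that $f(v)\ge d(s,v)$ for all $v$, and $f(b)\le f(a)+\omega(ab)$ for every edge $ab$ of $F$ in either orientation.

\begin{lemma}\label{lem:narrow}
The following can be done in $\tO(t)$ rounds, for all narrow pairs $(R,W)$ at once. The cluster $R$ chooses a separation $(A,Z)$ of $P_R$ from $W$ whose separator $S$ has size less than $2\kappa_R(W)$. For each $s\in S$, the home of $W$ learns a profile $f_s$ of $s$ on $W$. It satisfies $f_s(a)\le(1+\eta)\omega(\pi)$ for every path $\pi$ of $G'$ from $s$ to $a\in W$ whose only vertex in $A$ is $s$.
\end{lemma}
\begin{proof}
\emph{Zones.} Fix $R$ and a level $i\ge0$. Consider the extreme separations of the narrow pairs $(R,W)$ with order in $(2^{i-1},2^i]$. Call the $\preceq$-minimal ones \emph{zones}. Zones have order at most $t$. By Lemma~\ref{lem:uncross}(b), the zones of $R$ at one level have disjoint interiors. For each narrow pair, $R$ chooses a zone of the same level that is $\preceq$ the extreme separation of the pair.

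The cluster $R$ tells every cluster $R'$ which of its zone interiors contain each vertex of $N_{R'}$. For each narrow pair $(R,W)$ such that $R'$ is the home of $W$, it also sends the name and the separator of the chosen zone. The pieces with home $R'$ have total size $\tO(|N_{R'}|)$, so all this takes $\tO(|N_{R'}|)$ words. Traffic of this size for every ordered pair $(R,R')$ is affordable: it sums to $\tO(n)$ at $R$ and to $\tO(t|N_{R'}|)$ at $R'$.

\emph{The skeleton.} Break ties between paths by an infinitesimal perturbation of the weights that depends only on the identifiers. For a zone interior $I$, call a $t$-vertex path of $G'[I]$ \emph{critical} if it is shortest among the paths of $G'[I]$ with the same ends and at most $t$ vertices. Over all zones of all clusters there are $\poly(n)$ critical paths. We construct and announce a set $\Vsk$ that meets all of them and satisfies $|\Vsk\cap N_{R'}|=\tO(|N_{R'}|/t)$ for every cluster $R'$.

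If each vertex is sampled with probability $\min\{1,\Theta(\log n)/t\}$, the expected number of violated requirements is below $1$. Each requirement involves only the vertices of one set $N_{R'}$, and is known to $R'$. We derandomize as in \cite{GHK18}. Apply Theorem~\ref{thm:decomp} with a radius $\tO(t)$ that exceeds the weak diameter of every $N_{R'}$, and process the colors in turn. Each part fixes the choices of its vertices so that the conditional expected number of violations does not increase. No requirement involves two parts of one color, so these parts can act in parallel. This takes $\tO(t)$ rounds.

\emph{Skeleton distances.} Fix a zone of $R$, with separator $S$ and interior $I$, and put $V_{R'}=I\cap\Vsk\cap N_{R'}$. Define a multigraph $K$ on $S\cup(I\cap\Vsk)$. For all $v\in V_{R'}$ and all other $u\in V_{R'}\cup(S\cap N_{R'})$, the cluster $R'$ contributes an edge $uv$ of length $d_{G[N_{R'}]}(u,v)$, if this is finite.

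Each $R'$ with $V_{R'}\ne\emptyset$ receives $S$ and sends $R$ its edges incident to $S$. These edges form $E_0$. Then $R$ runs Lemma~\ref{lem:coordinator} with these clusters as parties, taking $V_j=V_{R'}$ and $S_j=S$. Every $s\in S$ is external. Finally, $R$ sends $R'$ the values of $d_\Gamma$ on $S\times V_{R'}$. The traffic between $R$ and $R'$ is $\tO(t|V_{R'}|)$ for this zone. Over all zones of $R$ it is $\tO(t|\Vsk\cap N_{R'}|)=\tO(|N_{R'}|)$, which is affordable.

\emph{Profiles.} Let $R'$ be the home of a piece $W$ for which $R$ chose this zone. For $v\in W$, the home sets
\[
f_s(v)=\min\bigl\{d_\Gamma(s,u)+d_{G[N_{R'}]}(u,v)\ :\ u\in V_{R'}\cup(\{s\}\cap N_{R'})\bigr\}.
\]
This is a profile. To bound $f_s(a)$, we may assume that $\pi$ is the shortest path of the stated kind. Each $t$-vertex subpath of $\pi$ that avoids $s$ is then critical. So cutting $\pi$ at its vertices in $I\cap\Vsk$ leaves segments of at most $t$ edges. A segment that ends in $I\cap\Vsk$ lies among the helpers of the cluster containing that end, so $K$ has an edge between its ends that is no longer than the segment. The final segment lies in $B_t(W)\subseteq N_{R'}$. Hence $f_s(a)\le(1+\eta)\omega(\pi)$.
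\end{proof}

\subsubsection{Delivering the Distances}

Sending $\sigma$ profiles on a set $X$ directly takes $\sigma|X|$ words per recipient. The next lemma lowers the sender's cost per recipient to about $|X|$.

\begin{lemma}\label{lem:serve}
A server knows a subgraph $F\subseteq G$ with vertex set $X$ and $\tO(h|X|)$ edges, where $h\ge1$. It has at most $n$ clients. Each client has its own set of $\sigma$ sources, where $1\le\sigma\le2h$ may depend on the client. The server knows a profile $f_s$ on $F$ for each source $s$ of each client.

The server can publish $\tO(h|X|)$ words and send $\tO(|X|+\sigma)$ words to each client, so that the following holds once the client has read $\tO(\sigma|X|)$ of the published words. For each of its sources $s$ and each edge $ab$ of $F$, in either orientation, the client knows the weighted edge $ab$, or it knows an upper bound on $d(s,b)$ that is at most $2(f_s(a)+\omega(ab))$.
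\end{lemma}
\begin{proof}
Assume that $F$ has an edge. Give each $v\in X$ the mass $h+\deg_F(v)$. The total mass exceeds $|X|$ and is $\tO(h|X|)$. For each profile $f$, sort $X$ by increasing $f$ and take the shortest prefix of mass greater than $|X|$. The \emph{ball} of $f$ is this prefix without its last vertex. It has at most $|X|/h$ vertices, whose degrees sum to at most $|X|$.

Sampling in proportion to mass shows that some set of $\tO(h)$ \emph{pivots} meets all these prefixes. The server publishes all adjacency lists of $F$, each sorted by increasing weight. For each pivot $p$, it also publishes the \emph{row}
\[
g(p,b)=\min_f\bigl(f(p)+f(b)\bigr)\qquad(b\in X),
\]
where $f$ ranges over all its profiles. By the triangle inequality, $g(p,b)\ge d(p,b)$.

Fix a client. Uniform sampling gives a set of $O(|X|\log n/\sigma)$ \emph{targets} that includes one of the first $\sigma$ neighbors of every vertex of degree at least $\sigma$. For each source $s$, the server sends the ball of $f_s$, a pivot $p_s$ in the prefix of $f_s$, and the values of $f_s$ on $p_s$ and on the targets. In total this is $\tO(|X|+\sigma)$ words. The client reads the first $\sigma$ entries of every adjacency list. For each source $s$, it also reads the row of $p_s$ and the full lists of the vertices in the ball. This is $O(\sigma|X|)$ words.

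Suppose that the client has not read the edge $ab$, and put $w=\omega(ab)$. Then $a$ is outside the ball of $f_s$, so $f_s(p_s)\le f_s(a)$. The client knows the upper bound
\[
d(s,b)\le f_s(p_s)+g(p_s,b)\le2f_s(p_s)+f_s(b)\le3f_s(a)+w .
\]
Also, $a$ is not among the first $\sigma$ neighbors of $b$. So the client has read an edge $xb$ with $\omega(xb)\le w$, where $x$ is a target. This gives a second upper bound,
\[
d(s,b)\le f_s(x)+\omega(xb)\le f_s(b)+2w\le f_s(a)+3w .
\]
The smaller of the two bounds is at most their average, which is at most $2(f_s(a)+w)$.
\end{proof}

\subsubsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We compute the clusters and pieces and run Lemmas~\ref{lem:learn}, \ref{lem:cells} and~\ref{lem:narrow}. Then we run the following instances of Lemma~\ref{lem:serve} in parallel.

\paragraph{Narrow pairs.} The home of $W$ serves $F=W$ with $h=k_W$. Its clients are the clusters $R$ for which $(R,W)$ is narrow, with the sources and profiles of Lemma~\ref{lem:narrow}. A client $R$ pays $\tO(\kappa_R(W)|W|)$ words. The home $R'$ publishes $\tO(k_W|W|)$ words and sends $\tO(|W|)$ words to each of $\tO(t)$ clients. Its pieces have total size $\tO(|N_{R'}|)$. Together with Lemma~\ref{lem:budget}, this keeps all loads within capacity.

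\paragraph{Wide pairs.} For each cell $U$ and each piece $W$ that meets it, the host $H$ publishes $\kappa_H(W)$ and the graph $F$ formed by the edges of $W$ in $\Gamma_U$. Let $(R,W)$ be wide. If $\kappa_H(W)\le\kappa_R(W)$, then $R$ reads all of $F$. Otherwise, provided that $S_R(W)\cap U$ is nonempty, $R$ sends this set to $H$ and becomes a client with these sources. The host serves $F$ with $X=W\cap U$, $h=\kappa_H(W)$ and $f_s=d_{\Gamma_U}(s,\cdot)$.

We sum the costs for $W$ over all cells, using Lemma~\ref{lem:cells}(i) and the fact that each vertex lies in $O(\log n)$ cells. The cluster $R$ pays $\tO(\kappa_R(W)|W|)$ words. A host $H$ publishes $\tO((1+\kappa_H(W))|W|)$ words. It also exchanges $\tO(|W|)$ words with each client, and thus $\tO(t|W|)$ words with all of them. It has a client only if $\kappa_H(W)>\kappa_R(W)>t$, so this is again $\tO(\kappa_H(W)|W|)$. By Lemma~\ref{lem:budget}, all loads are within capacity.

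\paragraph{Output.} Each cluster $R$ forms a graph $J_R$. It consists of $G[P_R]$, all edges that $R$ has read, and an edge $sb$ for each upper bound on $d(s,b)$ obtained from Lemma~\ref{lem:serve}, with that bound as its weight. The leader floods $J_R$ to the nodes of $R$, and each $r\in R$ outputs $d_{J_R}(r,\cdot)$. These values are never below the true distances.

\paragraph{Stretch.} Put $\beta=2(1+\eta)$. We claim that every cell $U$ and every $r\in P_R\cap U$ satisfy
\begin{equation}\label{eq:stretch}
d_{J_R}(r,b)\le\beta\,d_{\Gamma_U}(r,b)\qquad\text{for all }b\in U.
\end{equation}
We use induction on $d_{\Gamma_U}(r,b)$, which we may assume to be positive and finite. Let $\pi$ be a shortest $r$--$b$ path in $\Gamma_U$. Let $ab$ be its last edge, and let $W$ be the piece of this edge. If $R$ has read $ab$, then \eqref{eq:stretch} follows from the hypothesis for $a$.

Otherwise $W$ is cut off from $R$, and $\kappa_R(W)\ge1$ because $\pi$ joins $P_R$ to $W$. If the pair is narrow, with chosen separation $(A,Z)$, let $s$ be the last vertex of $\pi[r,a]$ in $A$. As $a\in Z$, it lies in the separator. If the pair is wide, let $s$ be any vertex of $\pi[r,a]$ in $S_R(W)$. In both cases $R$ is a client with source $s$ for a graph that contains $ab$, and $f_s(a)\le(1+\eta)\omega(\pi[s,a])$. By Lemma~\ref{lem:serve}, $J_R$ has an edge $sb$ of weight at most $\beta\,\omega(\pi[s,b])$. The hypothesis for $s$ now gives \eqref{eq:stretch}.

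By Lemma~\ref{lem:cells}(ii), it follows that $d_{J_R}(r,v)\le2(1+\eta)^2d_{G'}(r,v)\le(2+\epsilon)d_{G'}(r,v)$ for all $r\in P_R$ and $v\in V$. By Lemma~\ref{lem:sparse}, every distance from a node of $R$ is realized by a concatenation of edges of $G[P_R]$ and of paths of $G'$ that start in $P_R$. Hence the stretch is at most $2+\epsilon$.

\paragraph{Finding $t$.} We run the algorithm for $t=T_n,2T_n,4T_n,\dots$. The load bounds proved above are explicit functions of $n$, $\epsilon$ and $c(R)$, so each run follows a fixed schedule of $\tO(t)$ rounds. A cluster whose load would exceed its bound drops out of the run and raises a flag. The flags are collected by a final exchange, and we stop after the first run without a flag. Such a run is correct, because $t\ge\Phi$ was used only to bound loads. No flag is raised once $t\ge\Phi$, so the total number of rounds is $\tO(\Phi)$.
\end{proof}

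\section{Estimation of \texorpdfstring{$\Phi$}{Phi} on Chains of Cliques}\label{sec:families}

Let $G(L,x,w)$ consist of $L\ge4$ disjoint cliques $K_1,\dots,K_L$, each with $x$ vertices, and $w$ paths called \emph{rails}, where $1\le w\le x$. The $i$-th rail passes through the $i$-th vertices of the cliques in order. Here $n=Lx$ and $D=\Theta(L)$. For $1\le t\le L$, every ball of radius $t$ around a node has $\Theta(tx)$ vertices, so $T_n=\Theta(\sqrt L)$.

\subsection{Stretch Below Three}

\begin{lemma}\label{lem:chain}
If $w\le x/2$, then $G(L,x,w)$ has $\Phi=\Theta(\min\{L,\sqrt{wL}\})$.
\end{lemma}
\begin{proof}
Let $\hop(X,Y)>1$ and $v\in Y\cap K_j$. A connected set that meets $X$ and is adjacent to $v$ contains a rail vertex of $K_{j-1}$ or $K_{j+1}$. So $\mu(X,Y)\le2wn$, and \eqref{eq:phi} holds for $t\le L$ once $t^2x$ exceeds a constant multiple of $wn$. Together with $\Phi\le D$, this gives the upper bound.

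For the lower bound, let $X=K_1$ and let $Y$ be the union of the last $\lfloor L/2\rfloor$ cliques. The rails form an $X$-rooted family with $\Omega(wn)$ contacts. For $t<L/2$, condition \eqref{eq:phi} thus requires $t^2x=\Omega(wn)$.
\end{proof}

Take $L=x=\sqrt n$. As $w$ grows from $1$ to $x/2$, the value $\Phi$ grows from $\Theta(n^{1/4})$ to $\Theta(\sqrt n)$, while $T_n$, $D$ and $|E|$ change only by constant factors. At $w=x/2$, every constant stretch below $3$ needs $\tilde\Omega(\sqrt n)$ rounds. On the same graph, the randomized algorithm of \cite{CHL23} achieves stretch $3$ in $\tO(n^{1/4}T_n^{1/2})=\tO(n^{3/8})$ rounds. So Theorem~\ref{thm:lower} does not extend to $\alpha=3$.

\subsection{Larger Stretch}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $g=\lceil2\alpha\rceil+2$, and let $x$ be so large that $L=\lfloor x^{1/(2g)}\rfloor\ge4$. Consider $G(L,x,x)$. The standard deletion argument \cite{Erd59} gives a subgraph $F\subseteq K_L$ of girth at least $g$ with $\Omega(x^{1+1/g})=\Omega(nL)$ edges. Rail edges get weight $1$. Each edge of $F$ gets weight $n$ or $gn$. All other edges get weight $gn$.

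For an edge $ij$ of $F$, consider the distance from the $i$-th vertex of $K_1$ to the $j$-th vertex of $K_L$. It is at most $2n$ if $ij$ has weight $n$, and at least $(g-1)n>2\alpha n$ otherwise. So the output of $K_1$ determines all weights. By Lemma~\ref{lem:counting}(i) with $t=L-1$, the number of rounds is $\Omega(L/\log^2n)=\Omega(T_n^2/\log^2n)$.

The constants do not depend on $\alpha$. If $\alpha=o(\log n/\log\log n)$, then $T_n=\Theta(\sqrt L)$ grows faster than every power of $\log n$, and the lower bound is not $\tO(T_n)$.
\end{proof}

\appendix

\section{Preliminary Algorithms}\label{app:alg}

\subsection{Exchanges}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Each leader spreads its reads and writes evenly over its helpers by local flooding. Every node then holds $\tO(t)$ items. After padding, the items fill an array whose length is a power of two, with $y=\tO(t)$ slots per node at most. The assignment of slots to nodes is common knowledge, since all identifiers are known.

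We sort the array with Batcher's network \cite{Bat68}: first by key, then with writes before reads, and then by value. Next, the first item of each key is copied to the other items of that key in $O(\log n)$ steps, where in step $j$ slot $i$ sends to slot $i+2^j$. Sorting by original position returns the answers to the helpers, which flood them to the leaders.

There are $O(\log^2n)$ steps. Each has a fixed communication pattern in which a node sends and receives at most $y$ items. By K\H{o}nig's edge-coloring theorem, the pattern splits into $y$ matchings between senders and receivers, so a step takes $O(y)$ rounds.
\end{proof}

\subsection{Decomposition into Pieces}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
We extract layers while edges remain. Let $\delta$ be the largest power of two for which the remaining graph has a subgraph of minimum degree at least $\delta$. Let $C$ be the largest such subgraph. No subgraph has minimum degree $2\delta$ or more, so every $x$-vertex subgraph has fewer than $2\delta x$ edges. Let $k$ be the largest power of two that is at most $\max\{1,\delta/(4(\log n+1))\}$. Then $\delta=O(k\log n)$, which gives the density bound.

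If $k=1$, the layer consists of the components of $C$. Otherwise, repeat the following on $C$ while some component with an edge is not $k$-connected. If the component has at most $k$ vertices, discard its edges. If it has more, take a set $S$ of fewer than $k$ vertices that disconnects it. Let $A$ be the smallest resulting part, and discard the fewer than $k|A|$ edges between $A$ and $S$. The components that still have edges at the end form the layer. Discarded edges remain available for later layers.

A vertex lies in such a set $A$ at most $\log n$ times, since its component halves each time. So at most $k|C|(\log n+1)\le\delta|C|/4\le|E(C)|/2$ edges are discarded. The layer thus takes at least half of the edges of $C$. Hence $\delta$ decreases after $O(\log n)$ layers.
\end{proof}

\section{Basic Properties of \texorpdfstring{$\Phi$}{Phi}}\label{app:phi}

\subsection{General Bounds}

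\begin{proof}[Proof of Lemma~\ref{lem:basic}]
As $t$ grows, condition \eqref{eq:phi} concerns fewer pairs and its right side grows. For $t=D$ it concerns no pair. Also, $T_n\le\min\{D,\lceil\sqrt n\rceil\}$ because $G$ is connected.

Let $t=\lceil\sqrt n\rceil$ and $\hop(X,Y)>t$, and put $b=\min\{|B_t(X)|,|B_t(Y)|\}$. A member with a contact contains a path from $X$ to a neighbor of $Y$. It therefore has at least $t$ vertices in each of $B_t(X)$ and $B_t(Y)$. So at most $b/t$ members have contacts, and $\mu(X,Y)\le nb/t\le tb$.
\end{proof}

\subsection{The Packing Lemma}

Lemma~\ref{lem:packing} is trivial when $k=\tO(1)$, so we assume that $k\ge\log^8n$ and that $n$ is large. We join the members of $\mathcal W$ to $X$ by many disjoint trees, and cross each member along disjoint connected dominating sets (CDSs). To keep the two structures apart, we declare each vertex of $Y$ \emph{free} independently with probability $1/2$. Within $Y$, the trees will use only free vertices and the CDSs only the others. The construction of the CDSs adapts \cite{CGK14}.

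Fix a member $W$, and let adjacency refer to $W$. Every superset of a CDS is a CDS. Call a vertex set \emph{$x$-robust} if it remains a CDS of $W$ after the deletion of any fewer than $x$ vertices. The whole vertex set of $W$ is $k$-robust.

Let $M$ be a dominating set, and let $C\ne M$ be a component of $W[M]$. A \emph{connector} of $C$ is one of the following:
\begin{itemize}
\item a vertex outside $M$ that is adjacent to both $C$ and $M\setminus C$; or
\item an edge $uv$ outside $M$, whose \emph{start} $u$ is adjacent to $C$ but not to $M\setminus C$, and whose end $v$ is adjacent to $M\setminus C$.
\end{itemize}
Adding vertices to $M$ creates no new component. So adding a connector of every component at least halves the number of components.

\begin{lemma}\label{lem:connectors}
Every $x$-robust set contains at least $x/2$ disjoint connectors of $C$.
\end{lemma}
\begin{proof}
Suppose that a maximal family of disjoint connectors in the set has fewer than $x/2$ members. Deleting their vertices leaves a CDS. Take a shortest path from $C$ to $M\setminus C$ whose internal vertices lie in this CDS. It has an internal vertex, and none of its internal vertices is in $M$. Let $v$ be the first internal vertex adjacent to $M\setminus C$. If $v$ is adjacent to $C$, it is a connector. Otherwise its predecessor $u$ is internal, and $u$ is adjacent to $C$ because $M$ dominates. Then $uv$ is a connector. Both cases contradict maximality.
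\end{proof}

\begin{lemma}\label{lem:cds}
With probability at least $1-n^{-2}$, the vertices of $W$ that are not free contain $\Omega(k/\log^5n)$ disjoint CDSs of $W$.
\end{lemma}
\begin{proof}
Let $h=\lceil\log n\rceil+1$, $p=1/(4h^2)$ and $x=\lfloor kp^2/4\rfloor$. Distribute the vertices that are not free uniformly among $h$ sets $L_1,\dots,L_h$. Each $L_j$ contains every vertex independently with probability $2hp$.

\emph{The sets $L_j$ are robust.} Consider $h$ independent vertex samples of density $p$. The first dominates $W$, except with probability $ne^{-kp}$. By Lemma~\ref{lem:connectors}, while the union of the earlier samples is disconnected, the next sample contains a connector of each of its components, except with probability $ne^{-kp^2/2}$. So the union of all $h$ samples is a CDS, except with probability $\delta=nhe^{-kp^2/2}$. The same then holds for a sample of density $hp$.

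If $L_j$ is not $x$-robust, then retaining each of its vertices with probability $1/2$ fails to give a CDS with probability at least $2^{-x}$. The retained set is a sample of density $hp$. Hence $L_j$ is $x$-robust except with probability $2^x\delta\le n^{-3}$. From now on, assume that all $L_j$ are $x$-robust.

\emph{Coloring.} Use $q=\lfloor x/(c_1\log n)\rfloor$ colors, for a large constant $c_1$. Every closed neighborhood has at least $x$ vertices in $L_1$. So a random coloring of $L_1$ makes every color class dominating with positive probability; fix such a coloring. We show that each further set $L_j$ can be partly colored so that every component of every disconnected color class gets a connector of its own color. After the $h-1$ further sets, each color class is then a CDS.

For each such component, fix at least $x/2$ disjoint connectors in $L_j$. Leave each vertex of $L_j$ blank with probability $1/2$, and otherwise give it a uniform color. A connector of a component of color $i$ is \emph{ready} if it is a vertex of color $i$, or an edge whose start is blank and whose end has color $i$. The connectors of one component are ready independently, each with probability at least $1/(4q)$. So the component has at least $2\log n$ ready connectors, except with probability $n^{-2}$.

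A vertex $u$ starts at most one fixed connector per color. The number of ready connectors that start at $u$ is thus bounded by a sum of independent indicators, one for each possible end, with total mean at most $1/2$. It is at most $2\log n$, except with probability $n^{-2}$. Fix an outcome in which these bounds hold for all components and all vertices. By Hall's theorem, the components without a ready one-vertex connector can be given ready edges with distinct starts. Give each of these starts the color of its component.
\end{proof}

We use the following theorem; see also \cite[Section 3]{CK09}.

\begin{theorem}[Cheriyan and Salavatipour \cite{CS07}]\label{thm:steiner}
Let a graph have $z\ge2$ terminals, which stay connected after the deletion of any fewer than $k$ edges and non-terminal vertices. Then it has $\Omega(k/\log z)$ trees, each containing all terminals, no two of which share an edge or a non-terminal vertex.
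\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Add to $G$ a terminal $z_0$ adjacent to all of $X$. For each $W\in\mathcal W$, add a terminal $z_W$ adjacent to all of $W$. Each $z_W$ has $k$ internally disjoint paths to $z_0$, so Theorem~\ref{thm:steiner} gives $\Omega(k/\log n)$ trees. Fix them before the free vertices are chosen, and form groups of $\lceil c_2\log n\rceil$ trees, for a large constant $c_2$. Call a vertex \emph{usable} if it is free or lies outside $Y$.

We claim that the usable vertices of the trees of a group connect all terminals, except with probability $n^{-2}$. Reveal the usable vertices one tree at a time, and partition the terminals according to the connections made so far. Let $\mathcal Z$ be a part that does not contain $z_0$. In the next tree, follow the path from a terminal of $\mathcal Z$ to $z_0$. Let $u$ be its last vertex that lies in a member $W$ with $z_W\in\mathcal Z$. Let $u'$ be the next vertex of the path in $Y\cup\{z_0\}$.

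The vertices between $u$ and $u'$ are usable. Moreover, $u'$ is $z_0$ or lies in a member whose terminal is outside $\mathcal Z$. So $\mathcal Z$ merges with another part if both $u$ and $u'$ are usable. This has conditional probability at least $1/4$, since the trees share no vertex of $Y$. Each tree therefore reduces the expected number of parts without $z_0$ by a factor of $7/8$, and the claim follows.

Fix a choice of free vertices for which the claim holds for all groups and the conclusion of Lemma~\ref{lem:cds} holds for all members. For some $q=\Omega(k/\log^5n)$, we now have $q$ groups and $q$ CDSs in each member. For $i\le q$, let $M_i$ consist of the $i$-th CDS of every member, and of the vertices of $G$ in a tree that connects the terminals through usable vertices of group $i$. The sets $M_i$ are disjoint.

Every component of $G[M_i]$ meets $X$. To see this, follow the tree towards $z_0$, and replace each visit to a terminal $z_W$ by a walk through the $i$-th CDS of $W$. Keep the $\lfloor q/2\rfloor$ sets $M_i$ with the fewest vertices in $Y$. Their components form an $X$-rooted family that covers at most half of $Y$. Each uncovered vertex of $Y$ is adjacent to a CDS in every kept set. Hence $\mu(X,Y)\ge\lfloor q/2\rfloor\cdot|Y|/2=\tilde\Omega(k|Y|)$.
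\end{proof}

\end{document}
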